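\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\st}{st}

\title{Explicit formulas for positivity of $q$-hit numbers of arbitrary boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2017, Lewis and Morales attached $q$-hit numbers to an arbitrary board, as alternating sums of counts of matrices over $\F$ supported on the board. They conjectured that these numbers are non-negative. We prove the conjecture by writing each $q$-hit number as a sum of powers of $q$ over flags. As a result, the rectangular lemma of Lee and Soh extends from partitions to all boards.

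For a class of boards containing permutation diagrams and their complements, we show that the $q$-rook and $q$-hit numbers are polynomials in $q-1$ with non-negative coefficients. Positivity in $q$ fails even for a $321$-avoiding permutation, which refutes another conjecture of Lewis and Morales. We also extend the $e$-positivity of chromatic quasisymmetric functions, at every prime power $q$, from natural unit interval orders to all $(3+1)$-free posets.
\end{abstract}

\maketitle

\section{Introduction}

In 1986, Garsia and Remmel \cite{GR} defined $q$-analogues of the rook numbers and hit numbers of a Ferrers board. In 1998, Dworkin \cite{Dw} and Haglund \cite{Ha} found statistics for the $q$-hit numbers, and Haglund showed that the $q$-rook numbers count matrices over $\F$ of given rank. Such counts make sense on any board, although Stembridge \cite{St} showed that they need not be polynomials in $q$. In 2017, Lewis and Morales \cite{LM} used them to define $q$-hit numbers $H_r(B,q)$ for every board $B$. The definition is an alternating sum. They conjectured that $H_r(B,q)\geq 0$ and asked what this number counts. Chen and Selover \cite{CS} later studied its expansion around $q=1$ and proved that the coefficient of $q-1$ is non-negative. To our knowledge, the conjecture has remained open.

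In 2022, Lee and Soh \cite{LS} proved the rectangular lemma. It expands the chromatic quasisymmetric function of a partition contained in a rectangle in terms of those of rectangles, and the coefficients are normalized $q$-hit numbers of Ferrers boards. This expansion was also found by Guay-Paquet; see \cite{CMP}. The method of \cite{LS} is to write down a visibly positive formula, show that it obeys the same local linear relations as the quantity to be computed, and compare the two on a few base cases.

In this paper, we treat arbitrary boards. We allow each row of a board to be any subspace of $\F^n$. Then the matrix counts are linear in each row, so they reduce to tuples of single vectors. This leads to a positive formula for $H_r(B,q)$ (Theorem \ref{main}), which proves the conjecture. It also gives a rectangular lemma for every board $B\subset[m]\times[n]$ with $m\leq n$: a random matrix supported on $B$ has the same rank distribution as a random $r\times n$ matrix, for a suitable random $r$. For example, let $B$ be the diagonal of a $2\times 2$ square, and write $\mathcal L$ for the distribution of the rank. Then
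\begin{equation}\label{introex}
\mathcal L_B=\frac{1}{q[2]_q}\Big(\mathcal L_{0\times2}+(q-1)\,\mathcal L_{1\times 2}+q^2\,\mathcal L_{2\times 2}\Big).
\end{equation}

We also settle the two finer positivity statements of \cite{LM} on permutation diagrams. Positivity in $q-1$ is true (Theorem \ref{sep}), and positivity in $q$ for $321$-avoiding permutations is false (Theorem \ref{counter}).

The last application concerns the Stanley--Stembridge conjecture \cite{SS} on $(3+1)$-free posets. Guay-Paquet \cite{GP} reduced it to unit interval orders, and Hikita \cite{Hi} proved it. The $q$-refinement of Shareshian and Wachs \cite{SW} is now known to be $e$-positive over $\N[q]$ \cite{OAI}, but it concerns only natural unit interval orders. A theorem of Gagnon \cite{Ga} suggests a definition for every poset when $q$ is a prime power. We prove that this function is $e$-positive for all $(3+1)$-free posets (Theorem \ref{epos}).

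Section 2 recalls the definitions, the conjectures and the linear relations. Section 3 proves the formula for $H_r(B,q)$ and the rectangular lemma. Section 4 turns the formula into a sum over walks on rook placements and gives the counterexample. Section 5 treats $(3+1)$-free posets.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $[n]_q=1+q+\cdots+q^{n-1}$ and $[n]_q!=[1]_q\cdots[n]_q$. Unless stated otherwise, $q$ is a prime power, $m\leq n$, and random objects are chosen uniformly.

\subsection{$q$-rook numbers and $q$-hit numbers}

A \emph{board} is a subset $B\subset[m]\times[n]$, and $\overline B$ is its complement. Put $B_i=\{j:(i,j)\in B\}$. Let $a_k(B)$ be the number of $m\times n$ matrices over $\F$ of rank $k$ that vanish outside $B$. The \emph{$q$-rook number} is $M_k(B,q)=a_k(B)/(q-1)^k$.

\begin{Def}[\cite{LM}]\label{defhit}
The \emph{$q$-hit numbers} $H_r(B,q)$ are defined by
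\[
\sum_{r=0}^m H_r(B,q)\,t^r=q^{\binom m2}\sum_{k=0}^m M_k(B,q)\,\frac{[n-k]_q!}{[n-m]_q!}\prod_{j=0}^{k-1}(q^{-j}t-1).
\]
\end{Def}

These numbers do not change when rows or columns of $B$ are permuted. The leading coefficient is $H_m(B,q)=M_m(B,q)$.

We work in a wider setting. Let $V$ be an $n$-dimensional space over $\F$, and let $W=(W_1,\dots,W_m)$ be a tuple of subspaces of $V$. Let $a_k(W)$ be the number of tuples in $W_1\times\cdots\times W_m$ whose span has dimension $k$, and define $H_r(W)$ as in Definition \ref{defhit}. A board is the case in which $W_i$ is the coordinate subspace of $\F^n$ indexed by $B_i$.

A \emph{flag of length $p$} is a chain $0=V_0\subset V_1\subset\cdots\subset V_p\subset V$ with $\dim V_i=i$. There are $f_{m,n}=[n]_q!/[n-m]_q!$ flags of length $m$. Set
\[
\varphi^n_k(t)=\prod_{j=0}^{k-1}\frac{t-q^j}{q^n-q^j},\qquad \Phi_W(t)=\sum_{k=0}^m a_k(W)\,\varphi^n_k(t).
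\]
Then Definition \ref{defhit} becomes
\begin{equation}\label{norm}
\sum_{r=0}^m H_r(W)\,t^r=q^{\binom m2}f_{m,n}\,\Phi_W(t).
\end{equation}

\subsection{Conjectures}

The \emph{diagram} of a permutation $w\in\mathfrak S_n$ is
\[
D_w=\{(i,j)\in[n]\times[n] : j<w(i),\ i<w^{-1}(j)\}.
\]
The following statements are paraphrased from the closing section of \cite{LM}. That paper uses a reflected diagram, so its pattern $123$ is our pattern $321$.

\begin{Con}\label{c1}
For every board $B$, every $r$ and every prime power $q$, we have $H_r(B,q)\geq0$.
\end{Con}

Klein, Lewis and Morales \cite{KLM} conjectured that $M_k(\overline{D_w},q)\in\N[q]$. It is shown in \cite{LM} that this number is always a polynomial in $q$, but that it can have negative coefficients. Two weaker forms of positivity were proposed there.

\begin{Con}\label{c2}
The $q$-hit numbers of $D_w$ and $\overline{D_w}$ lie in $\N[q-1]$ for every $w$.
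\end{Con}

\begin{Con}\label{c3}
If $w\in\mathfrak S_n$ avoids $321$, then $M_n(\overline{D_w},q)\in\N[q]$.
\end{Con}

\subsection{Linear relations}

Call a function $F$ on tuples of subspaces \emph{linear in each row} if
\[
F(W)=\sum_{(w_1,\dots,w_m)\in W_1\times\cdots\times W_m}g(w_1,\dots,w_m)
\]
for some function $g$ on $V^m$, called a \emph{density} of $F$. Fix all rows but one, and take subspaces $A\subset C$ with $\dim C/A=2$. Each vector of $C\setminus A$ lies in exactly one of the $q+1$ subspaces strictly between $A$ and $C$. Therefore
\begin{equation}\label{row}
F(C)+qF(A)=\sum_{A\subsetneq U\subsetneq C}F(U).
\end{equation}

Suppose that $F$ is $GL(V)$-invariant and that every other row contains $C$ or lies in $A$. Then the terms on the right of \eqref{row} are equal. After dividing $F(W)$ by $\prod|W_i|$, we get the row relation $X_{\mu^0}+qX_{\mu^2}=[2]_qX_{\mu^1}$ used in \cite{LS}, which is an instance of the modular law \cite{GP,AN}. Its origin in a projective line of subspaces is known; see \cite{PS}. For a general board the terms on the right differ, and they need not come from boards.

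\section{Explicit formulas for $q$-hit numbers of arbitrary boards}

We begin with the diagonal of the $2\times2$ square, where $W_1=\langle e_1\rangle$ and $W_2=\langle e_2\rangle$. Here $(M_0,M_1,M_2)=(1,2,1)$, so
\[
\sum_rH_rt^r=q[2]_q+2q(t-1)+(t-1)(t-q)=t^2+(q-1)t+q^2.
\]
The three terms on the right correspond to three kinds of lines $V_1\subset\F^2$: the line $W_1$, the $q-1$ lines different from $W_1$ and $W_2$, and the line $W_2$. The general rule is as follows.

\begin{Def}
Let $V_\bullet$ be a flag of length $m$. An index $i\in[m]$ is a \emph{hit} if $V_i\cap W_i\neq V_{i-1}\cap W_i$. Let $\hit(V_\bullet)$ be the number of hits, and put
\[
\stat(V_\bullet)=\sum_{i=1}^m\dim(V_{i-1}\cap W_i)+\sum_{i\text{ not a hit}}(i-1).
\]
\end{Def}

\begin{Thm}\label{main}
For every tuple of subspaces $W$ and every $r$,
\[
H_r(W)=\sum_{\hit(V_\bullet)=r}q^{\stat(V_\bullet)},
\]
where the sum is over flags of length $m$. In particular, Conjecture \ref{c1} is true.
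\end{Thm}

\begin{rem}
Thus $H_r(W)$ counts the flags with $r$ hits, each decorated by a vector of $V_{i-1}\cap W_i$ for every $i$ and by a further vector of $V_{i-1}$ for every $i$ that is not a hit.
\end{rem}

\begin{proof}
Let $\mathbb E$ denote the average over flags of length $m$, and put
\[
\Psi_W(t)=\mathbb E\Big[q^{\stat(V_\bullet)-\binom m2}\,t^{\hit(V_\bullet)}\Big].
\]
By \eqref{norm}, we must show that $\Phi_W=\Psi_W$. For a flag $V_\bullet$ and $w\in V$, define
\[
\kappa_i(w)=\begin{cases}1&\text{if }w\in V_{i-1},\\[1mm]
\dfrac{q^{1-i}t-1}{q-1}&\text{if }w\in V_i\setminus V_{i-1},\\[2mm]
0&\text{if }w\notin V_i.\end{cases}
\]
The proof has three steps.

\medskip
\textbf{Step I.} \textit{If $w_1,\dots,w_m\in V$ span a space of dimension $k$, then}
\begin{equation}\label{vec}
\mathbb E\Big[\prod_{i=1}^m\kappa_i(w_i)\Big]=\varphi_k^n(t).
\end{equation}

We use induction on $m$. If $k=0$, which includes the case $m=0$, both sides equal $1$. Assume $k\geq1$. The definition of $\varphi$ gives, for $0\leq j<n$,
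\begin{equation}\label{phi}
\varphi^n_{j+1}(t)=\frac{t-1}{q^n-1}\,\varphi_j^{n-1}(t/q)=\frac{t-q^j}{q^n-q^j}\,\varphi_j^n(t).
\end{equation}
Condition on the line $V_1$. Then $V_2/V_1\subset\cdots\subset V_m/V_1$ is a random flag in $V/V_1$. For $i\geq2$, the function $\kappa_i$ is the function $\kappa_{i-1}$ of this flag, with $t$ replaced by $t/q$. By induction, the conditional average of $\prod_{i\geq2}\kappa_i(w_i)$ is $\varphi^{n-1}_s(t/q)$, where $s$ is the dimension of the image of $\langle w_2,\dots,w_m\rangle$ in $V/V_1$.

Suppose that $w_1\neq0$. Then $\kappa_1(w_1)=0$ unless $V_1=\langle w_1\rangle$, an event of probability $(q-1)/(q^n-1)$. On this event $\kappa_1(w_1)=(t-1)/(q-1)$ and $s=k-1$. So the left side of \eqref{vec} is $\frac{t-1}{q^n-1}\varphi_{k-1}^{n-1}(t/q)=\varphi_k^n(t)$.

Suppose that $w_1=0$. Then $\kappa_1(w_1)=1$ and $k\leq n-1$. We have $s=k-1$ if $V_1\subset\langle w_2,\dots,w_m\rangle$, and $s=k$ otherwise. By \eqref{phi}, the left side of \eqref{vec} is
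\begin{align*}
\frac{q^k-1}{q^n-1}\varphi_{k-1}^{n-1}(t/q)+\frac{q^n-q^k}{q^n-1}\varphi_k^{n-1}(t/q)
&=\frac{(q^k-1)\varphi_k^n(t)+(q^n-q^k)\varphi_{k+1}^n(t)}{t-1}\\
&=\frac{(q^k-1)+(t-q^k)}{t-1}\,\varphi_k^n(t)=\varphi_k^n(t).
\end{align*}

\medskip
\textbf{Step II.} \textit{The function $\Psi_W$ is linear in each row, and the left side of \eqref{vec} is a density for it.}

Fix a flag and put $d_i=\dim(V_{i-1}\cap W_i)$. The subspace $W_i$ has $q^{d_i}$ vectors in $V_{i-1}$. It has $(q-1)q^{d_i}$ vectors in $V_i\setminus V_{i-1}$ if $i$ is a hit, and none otherwise. Hence
\[
\sum_{w\in W_i}\kappa_i(w)=\begin{cases}q^{d_i-(i-1)}\,t&\text{if $i$ is a hit},\\ q^{d_i}&\text{otherwise}.\end{cases}
\]
The product of these sums over $i$ is $q^{\stat(V_\bullet)-\binom m2}t^{\hit(V_\bullet)}$. Averaging over flags proves the claim.

\medskip
\textbf{Step III.} \textit{The two functions agree.}

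By its definition, $\Phi_W$ is linear in each row, with density $\varphi^n_k(t)$ at a tuple of rank $k$. By Steps I and II, $\Psi_W$ has the same density. Summing over $W_1\times\cdots\times W_m$ gives $\Phi_W=\Psi_W$.
\end{proof}

We can now extend the rectangular lemma. For a board $B$, let $\mathcal L_B$ be the distribution of the rank of a random matrix vanishing outside $B$. Write $\mathcal L_{r\times n}$ when $B=[r]\times[n]$.

\begin{Cor}[rectangular lemma for arbitrary boards]\label{rect}
For every $B\subset[m]\times[n]$,
\[
\mathcal L_B=\sum_{r=0}^m\rho_r(B)\,\mathcal L_{r\times n},\qquad\text{where }\ \rho_r(B)=\frac{q^{rn-|B|}\,H_r(B,q)}{q^{\binom m2}f_{m,n}}.
\]
The weights $\rho_r(B)$ are non-negative and sum to $1$.
\end{Cor}

\begin{proof}
For the board $R_r=[r]\times[n]$, every flag has hits $1,\dots,r$ and $\stat=\binom m2$. So $\Phi_{R_r}(t)=t^r$. By \eqref{norm}, $\Phi_B=\sum_rp_r\Phi_{R_r}$ with $p_r=H_r(B,q)/(q^{\binom m2}f_{m,n})$. Since $\varphi_k^n$ has degree $k$, we may compare coefficients and obtain $a_k(B)=\sum_rp_r\,a_k(R_r)$. Dividing by $q^{|B|}$ gives the formula, and summing over $k$ gives $\sum\rho_r(B)=1$. The weights are non-negative by Theorem \ref{main}.
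\end{proof}

\begin{rem}
Positivity fails for general linear spaces of matrices. The field $\mathbb F_{q^2}$, viewed as a space of $2\times2$ matrices over $\F$, has $(a_0,a_1,a_2)=(1,0,q^2-1)$. The coefficient of $t$ in $\sum a_k\varphi_k^2(t)$ is then negative.
\end{rem}

We will need the reciprocity law of \cite{LM} for square boards. It has a short proof in terms of flags.

\begin{Cor}[\cite{LM}]\label{recip}
If $m=n$, then $H_{n-r}(\overline B,q)=q^{rn-|B|}H_r(B,q)$.
\end{Cor}

\begin{proof}
Put $V'_j=V_{n-j}^\perp$ and $W'_j=W_{n+1-j}^\perp$. The tuple $W'$ is the board $\overline B$ with its rows reversed. We have
\[
\dim(V_a^\perp\cap W_i^\perp)=n-a-|B_i|+\dim(V_a\cap W_i).
\]
Taking $a=i-1$ and $a=i$ shows that $i$ is a hit of $V_\bullet$ exactly when $n+1-i$ is not a hit of $V'_\bullet$. With $d_i=\dim(V_{i-1}\cap W_i)$, we get
\begin{align*}
\stat(V_\bullet)&=\binom n2+\sum_i d_i-\sum_{i\text{ a hit}}(i-1),\\
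\stat(V'_\bullet)&=\binom n2-|B|+\sum_i d_i+\sum_{i\text{ a hit}}(n+1-i).
\end{align*}
The second minus the first is $n\cdot\hit(V_\bullet)-|B|$. Now apply Theorem \ref{main}.
\end{proof}

\section{Relation with rook placements}

In this section, we group the flags in Theorem \ref{main} into classes of size $q^a(q-1)^b$. This is possible for the following boards.

\begin{Def}
A board $B$ is \emph{separated} if its rows and columns can be permuted so that, for all $h<i$, every element of $B_h\setminus B_i$ is smaller than every element of $B_i\setminus B_h$.
\end{Def}

Up to these permutations, they are the $\%$-avoiding diagrams of Reiner and Shimozono \cite{RS}. Ferrers boards and skew Ferrers boards are separated. The complement of a separated board is separated, as one sees by reversing the order of the rows.

The diagram $B=D_w$ is separated as well. Indeed, let $h<i$. Every element of $B_h$ is smaller than $w(h)$. If $j\in B_i\setminus B_h$, then $w^{-1}(j)>i>h$, so $j\notin B_h$ forces $j>w(h)$.

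From now on, $B$ is separated and its rows and columns are ordered as in the definition. The next lemma is a form of a known description of strongly separated families \cite{LZ}.

\begin{Lem}\label{chain}
There are permutations $\pi_0=\mathrm{id},\pi_1,\dots,\pi_N$ of $[n]$, in one-line notation, with the following properties.
\begin{enumerate}[(a)]
\item $\pi_j$ has $j$ inversions, and it is obtained from $\pi_{j-1}$ by exchanging the letters in two adjacent positions $k_j$ and $k_j+1$.
\item For each $i$ there is an index $j(i)$ such that the first $|B_i|$ letters of $\pi_{j(i)}$ form the set $B_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
Start with the identity. For $i=1,\dots,m$ in turn, move the letters of $B_i$ to the front, keeping the relative order inside $B_i$ and inside its complement.

Let $a<b$. This pair can become an inversion only at a stage $h$ with $b\in B_h$ and $a\notin B_h$. It can stop being an inversion only at a later stage $i$ with $a\in B_i$ and $b\notin B_i$. If both happened, we would have $b\in B_h\setminus B_i$ and $a\in B_i\setminus B_h$, contrary to separation. So the inversion sets increase, and the permutations form a chain in the right weak order. Refine it to a saturated chain.
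\end{proof}

Fix such a chain, and let $0\leq p\leq n$. A \emph{placement of $p$ rooks} is a word $u$ of length $n$ in which each of $1,\dots,p$ occurs once and all other letters are $\infty$. The rook of row $a$ stands in the column where the letter $a$ occurs. Put $\inv(u)=\#\{x<y:u(x)>u(y)\}$.

\begin{Def}
A \emph{$p$-walk} is a sequence $\omega=(u_0,\dots,u_N)$ of placements of $p$ rooks such that, for each $j\geq 1$, one of the following holds.
\begin{enumerate}[(a)]
\item $u_j$ is obtained from $u_{j-1}$ by exchanging the letters in positions $k_j$ and $k_j+1$.
\item $u_{j-1}(k_j)>u_{j-1}(k_j+1)$ and $u_j=u_{j-1}$.
\end{enumerate}
Let $\st(\omega)$ be the number of steps of type (b). Let $\de(\omega)$ be the number of steps, of either type, with $u_{j-1}(k_j)>u_{j-1}(k_j+1)$. Put
\[
\wt(\omega)=q^{\inv(u_0)-\de(\omega)}(q-1)^{\st(\omega)}.
\]
Finally, let $S_i(\omega)$ be the set of finite letters among the first $|B_i|$ letters of $u_{j(i)}$.
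\end{Def}

The following decomposition is a version of Deodhar's \cite{De}. We include the proof.

\begin{Lem}\label{deo}
The flags of length $p$ in $\F^n$ split into classes indexed by $p$-walks. The class of $\omega$ has $\wt(\omega)$ elements, and its flags satisfy
\[
\dim(V_a\cap W_i)=|S_i(\omega)\cap[a]|\qquad(0\leq a\leq p,\ i\in[m]).
\]
Moreover, $\inv(u_0)\geq\de(\omega)$, so $\wt(\omega)\in\N[q-1]$.
\end{Lem}

\begin{proof}
The \emph{position} of $V_\bullet$ relative to a complete flag $G$ is the placement $u$ with
\[
\dim(V_a\cap G_k)=\#\{x\leq k:u(x)\leq a\}\quad\text{for all }a,k.
\]
For fixed $G$, the flags in position $u$ form a Schubert cell with $q^{\inv(u)}$ elements. Let $E^j$ be the coordinate flag with $E^j_k=\langle e_{\pi_j(1)},\dots,e_{\pi_j(k)}\rangle$. Assign to $V_\bullet$ the sequence of its positions relative to $E^0,\dots,E^N$. Since $W_i=E^{j(i)}_{|B_i|}$, this sequence determines $\dim(V_a\cap W_i)$ as stated.

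A \emph{gallery} is a sequence of complete flags $G^0=E^0,G^1,\dots,G^N$ in which $G^j$ differs from $G^{j-1}$ exactly in the subspace of dimension $k_j$. There are $q^N$ galleries, and $(E^j)$ is one of them. The word $k_1\cdots k_N$ is reduced, so taking the last flag identifies the galleries with a Bruhat cell. In particular, the stabilizer of $E^0$ permutes them transitively. Hence the number $c(\omega)$ of flags $V_\bullet$ having a given sequence of positions $\omega=(u_0,\dots,u_N)$ is the same for every gallery.

We count the pairs of a flag and a gallery with positions $\omega$ in a second way. Choose $V_\bullet$ in one of $q^{\inv(u_0)}$ ways, and build the gallery one step at a time. At step $j$, write $G=G^{j-1}$, $u=u_{j-1}$ and $k=k_j$. We must replace $G_k/G_{k-1}$ by one of the other $q$ lines in the plane $G_{k+1}/G_{k-1}$. This can only permute the letters $u(k)$ and $u(k+1)$.

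If both letters are $\infty$, all $q$ choices give the same word. Otherwise let $a$ be the smaller letter. The image of $V_a\cap G_{k+1}$ in the plane is a line, and $a$ stands in position $k$ exactly when this line is the chosen one. So if $u(k)<u(k+1)$, all $q$ choices exchange the letters. If $u(k)>u(k+1)$, one choice exchanges them and $q-1$ choices do not.

Thus $c(\omega)=0$ unless $\omega$ is a walk, and for a walk
\[
q^Nc(\omega)=q^{\inv(u_0)}\,q^{N-\de(\omega)}(q-1)^{\st(\omega)}.
\]
This gives $c(\omega)=\wt(\omega)$. At $q=2$ it says that $2^{\inv(u_0)-\de(\omega)}$ is an integer, which proves the last claim.
\end{proof}

\begin{Thm}\label{sep}
If $B$ is separated, then all $H_r(B,q)$ and all $M_k(B,q)$ lie in $\N[q-1]$. In particular, Conjecture \ref{c2} is true. Explicitly,
\[
\sum_rH_r(B,q)\,t^r=\sum_{\omega}\wt(\omega)\prod_{i=1}^mq^{|S_i(\omega)\cap[i-1]|}\cdot
\begin{cases}t&\text{if }i\in S_i(\omega),\\ q^{i-1}&\text{if }i\notin S_i(\omega),\end{cases}
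\]
where $\omega$ runs over all $m$-walks.
\end{Thm}

\begin{proof}
On the class of $\omega$, the index $i$ is a hit exactly when $i\in S_i(\omega)$. So the formula follows from Theorem \ref{main} and Lemma \ref{deo}. The set of walks does not depend on $q$, and $q=1+(q-1)$. Hence $H_r(B,q)\in\N[q-1]$.

Now consider a matrix of rank $k$ supported on $B$. Let $I=\{i_1<\cdots<i_k\}$ be the set of rows that are not in the span of the earlier rows. Let $V_a$ be the span of rows $i_1,\dots,i_a$, and put $c_i=|I\cap[i-1]|$.

Fix $I$ and a flag $V_\bullet$ in the class of a $k$-walk $\omega$. A row $i\notin I$ can be any vector of $V_{c_i}\cap W_i$. The row $i_a$ can be any vector of $(V_a\setminus V_{a-1})\cap W_{i_a}$. There are $(q-1)|V_{a-1}\cap W_{i_a}|$ such vectors if $a\in S_{i_a}(\omega)$, and none otherwise. Therefore
\[
M_k(B,q)=\sum_I\ \sum_\omega\wt(\omega)\prod_{i=1}^mq^{|S_i(\omega)\cap[c_i]|},
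\]
where $\omega$ runs over the $k$-walks with $a\in S_{i_a}(\omega)$ for all $a$. This lies in $\N[q-1]$.
\end{proof}

\begin{rem}
For a Ferrers board we may take $N=0$. A walk is then a single rook placement, and we obtain a statistic of the kind found in \cite{Dw,Ha}. In general, the walks with $\st(\omega)=0$ are in bijection with rook placements, and only they contribute at $q=1$.
\end{rem}

\subsection{Failure of positivity in $q$}

The variable $q-1$ in Theorem \ref{sep} cannot be replaced by $q$, even in the situation of Conjecture \ref{c3}.

\begin{Thm}\label{counter}
Define $w\in\mathfrak S_{60}$ to exchange $20c+i$ and $20c+10+i$ for all $c\in\{0,1,2\}$ and $i\in[10]$. Then $w$ avoids $321$, and the polynomial $M_{60}(\overline{D_w},q)$ has a negative coefficient. In particular, Conjecture \ref{c3} is false.
\end{Thm}

\begin{proof}
The permutation $w$ is a union of two increasing subsequences, so it avoids $321$. Its diagram $B=D_w$ consists of three $10\times10$ blocks with no common row or column. Hence $\sum_ka_k(B)z^k=R(z)^3$, where $R(z)$ counts $10\times10$ matrices by rank. Write $(q;q)_j=\prod_{i=1}^j(1-q^i)$. Corollary \ref{recip} with $r=0$ and Definition \ref{defhit} with $t=0$ give
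\[
M_{60}(\overline B,q)=q^{\binom{60}2-300}(1-q)^{-60}\,Q(q),\qquad Q(q)=\sum_ka_k(B)\,(q;q)_{60-k}.
\]
This is an identity of rational functions in $q$. So it suffices to show that $Q(3/5)<0$.

Count the pairs $(A,Z)$ with $AZ=0$, where $A$ has size $10\times10$ and $Z$ has size $10\times j$. Sorting them by $\rk A$ and then by $s=\rk Z$, and putting $y=q^{10}$, we find
\[
R(q^{-j})=q^{100-20j}\,T_j,\qquad T_j=\sum_{s=0}^j\binom js_q\,y^{j-s}\prod_{i=0}^{s-1}(y-q^i).
\]
This is again an identity in $q$. For real $0<q<1$, Euler's formula gives
\[
(q;q)_{60-k}=(q;q)_\infty\sum_{j\geq0}\frac{q^{(61-k)j}}{(q;q)_j}.
\]
Combining the last two displays,
\begin{equation}\label{series}
Q(q)=q^{300}(q;q)_\infty\sum_{j\geq0}\frac{q^j}{(q;q)_j}\,T_j^3.
\end{equation}

Now let $q=3/5$, so that $y=0.0060466176$. Then
\begin{gather*}
T_0=1,\qquad T_1=2y-1=-0.98790\ldots,\\
T_2=y^2+(1+q)y(y-1)+(y-1)(y-q)=0.58078\ldots.
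\end{gather*}
The corresponding factors $q^j/(q;q)_j$ are $1$, $1.5$ and $1.40625$. So the first three terms of the sum in \eqref{series} add up to less than $1-1.446+0.276=-0.17$.

For the remaining terms, the pentagonal number theorem gives
\[
(q;q)_\infty>1-q-q^2+q^5+q^7-\frac{q^{12}}{1-q}>\frac18.
\]
Hence $\binom js_q\leq1/(q;q)_\infty<8$, and
\[
\sum_{j\geq3}\frac{q^j}{(q;q)_j}=\frac1{(q;q)_\infty}-3.90625<4.1.
\]
We have $|y-q^i|\leq1$ for all $i$, and $|y-q^i|\leq q^i$ for $i\leq2$. Treating the term $s=j$ separately, we get
\[
|T_j|\leq q^3+\frac{8y}{1-y}<0.265\qquad(j\geq3).
\]
So the terms with $j\geq3$ contribute less than $4.1\cdot0.265^3<0.08$. Therefore $Q(3/5)<0$.
\end{proof}

\section{$e$-positivity for $(3+1)$-free posets}

In this section, we apply Corollary \ref{rect} to a board that is one block of a larger matrix.

Let $P$ be a poset on $[d]$. Let $\mathfrak u_P$ be the space of $d\times d$ matrices $A$ over $\F$ such that $A_{ij}=0$ unless $i<_Pj$. Then $1+\mathfrak u_P$ is a unipotent subgroup of $GL_d(\F)$. Let $\chi_P(\lambda)$ be the value of the permutation character on its cosets at a unipotent element of Jordan type $\lambda$.

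\begin{Def}
With $\mathcal P_\lambda$ the Hall--Littlewood function \cite{Ma} and $n(\lambda)=\sum_i(i-1)\lambda_i$, define
\[
X_P(x,q)=\frac1{(q-1)^d}\sum_{\lambda\vdash d}\chi_P(\lambda)\,q^{-n(\lambda)}\,\mathcal P_\lambda(x;q^{-1}).
\]
\end{Def}

The number $\chi_P(\lambda)$ is the order of the centralizer of that unipotent element times the probability that a random $A\in\mathfrak u_P$ has Jordan type $\lambda$. So there is a conjugation-invariant function $\Theta$ on nilpotent $d\times d$ matrices, independent of $P$, such that
\begin{equation}\label{avg}
X_P(x,q)=\frac1{|\mathfrak u_P|}\sum_{A\in\mathfrak u_P}\Theta(A).
\end{equation}
In particular, $X_P$ depends only on the isomorphism class of $P$. We use three known results.

\begin{Thm}[Gagnon \cite{Ga}]\label{gag}
If $P$ is a natural unit interval order, then $X_P(x,q)$ is the chromatic quasisymmetric function of the incomparability graph of $P$, evaluated at $q$.
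\end{Thm}

\begin{Thm}[Hikita \cite{Hi}]\label{hik}
For a natural unit interval order, the $e$-coefficients of the chromatic quasisymmetric function are non-negative at every real $q>0$.
\end{Thm}

A \emph{part listing} is a list of parts placed on integer levels. Each part is a single vertex, or a bipartite graph whose two sides lie on adjacent levels. It defines a poset in which $a<b$ exactly in the following cases: $b$ is at least two levels above $a$; or $b$ is one level above $a$ and belongs to a later part; or $b$ is one level above $a$ and is joined to $a$ by an edge of a part.

\begin{Thm}[Guay-Paquet \cite{GP}]\label{gp}
Every $(3+1)$-free poset comes from a part listing. If all parts are single vertices, the poset is isomorphic to a natural unit interval order.
\end{Thm}

The next proof follows Guay-Paquet's reduction at $q=1$, with the $q$-hit numbers in place of the classical ones.

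\begin{Thm}\label{epos}
Let $P$ be a $(3+1)$-free poset and let $q$ be a prime power. Then $X_P(x,q)$ is a convex combination of chromatic quasisymmetric functions of natural unit interval orders, evaluated at $q$. In particular, $X_P(x,q)$ is $e$-positive.
\end{Thm}

\begin{proof}
Choose a part listing for $P$, and use induction on the number of its bipartite parts. If there are none, apply Theorems \ref{gp} and \ref{gag}.

Otherwise take a bipartite part with lower side $C$ and upper side $D$, and let $B\subset C\times D$ be its set of edges. Write $A\in\mathfrak u_P$ as $A'+Y$, where $Y$ is the $C\times D$ block of $A$. Then $Y$ is supported on $B$, while $A'$ runs independently over a space $\mathfrak u'$.

Both $C$ and $D$ are antichains. An element outside $C\cup D$ is related in the same way to all elements of $C$, and in the same way to all elements of $D$. Hence $\mathfrak u'$ is stable under conjugation by $GL(\F^C)\times GL(\F^D)$. This group acts transitively on the $C\times D$ matrices of each rank. So the average of $\Theta(A'+Y)$ over $A'\in\mathfrak u'$ depends only on $\rk Y$.

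Suppose that $|C|\leq|D|$. Let $P_r$ be the poset in which $B$ is replaced by $C_r\times D$, for an $r$-element subset $C_r\subset C$. By \eqref{avg} and Corollary \ref{rect},
\[
X_P(x,q)=\sum_{r=0}^{|C|}\rho_r(B)\,X_{P_r}(x,q),
\]
and this is a convex combination. To get a part listing for $P_r$, replace the bipartite part by single vertices on the same levels: first those of $C_r$, then those of $D$, then the rest of $C$.

If $|D|<|C|$, apply Corollary \ref{rect} to the transpose of $B$. Then $B$ is replaced by $C\times D_r$ with $|D_r|=r$, and we list the vertices of $D\setminus D_r$, then those of $C$, then those of $D_r$.

In both cases each $P_r$ has one bipartite part fewer, which completes the induction. The last claim follows from Theorem \ref{hik}.
\end{proof}

For example, let $P$ be the disjoint union of two $2$-element chains. It is $(3+1)$-free but is not a unit interval order. The three posets $P_r$ have the functions
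\[
[4]_q!\,e_4,\qquad [4]_q[2]_q\,e_4+q[2]_q^2\,e_{3,1},\qquad [2]_q^2\,e_{2,2}.
\]
With the weights in \eqref{introex}, we obtain
\[
X_P(x,q)=(q+2)[4]_q\,e_4+(q^2-1)\,e_{3,1}+q[2]_q\,e_{2,2}.
\]
At $q=1$ this is $12e_4+2e_{2,2}$, the chromatic symmetric function of the $4$-cycle. The coefficient $q^2-1$ shows that positivity over $\N[q]$ does not extend to all $(3+1)$-free posets.

We end with two questions that the arguments above do not answer.

\begin{Que}
Suppose that $B$ is not separated, but $H_r(B,q)$ is a polynomial in $q$. Does it lie in $\N[q-1]$? If $P$ has a part listing whose bipartite parts are all separated, do the $e$-coefficients of $X_P(x,q)$ lie in $\N[q-1]$?
\end{Que}

\end{document}
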